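\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm}\, }
\renewcommand{\labelenumi}{{\upshape(\alph{enumi})}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\dis}{\mathrel{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\let\phi=\varphi

\begin{document}
\title{On recovering adjacency from complementarity of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blunck and Havlicek proved that two subspaces $P,Q$ of a vector space, each
isomorphic to its complements, are adjacent exactly when there is a third such
subspace each of whose complements is a complement of $P$ or of $Q$. We give a
short proof, valid in every dimension and over every skew field. It rests on
choosing a complement that passes through a vector of $P$ and lies in a
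hyperplane through $Q$. Their description of the bijections that preserve
complementarity in both directions follows.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of
\textsc{A.~Blunck} and \textsc{H.~Havlicek} \cite{BH}. Let $V$ be a vector
space of arbitrary dimension, and let $\cG$ consist of the subspaces $X$ with
$X\cong V/X$. Two graphs live on $\cG$. In the \emph{distant graph} one joins
complementary subspaces; in the \emph{Grassmann graph} one joins
\emph{adjacent} subspaces, that is, subspaces whose intersection is a
hyperplane of each. The main theorem of \cite{BH}, Theorem~3.2 there and
Theorem~\ref{thm:main} here, recovers the second graph from the first: $P$ and
$Q$ are adjacent if, and only if, there is an $R\neq P,Q$ such that each
complement of $R$ is a complement of $P$ or of $Q$.

The work lies in the ``if'' part. A subspace can fail to be a complement of
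$P$ in two ways: it may share a non-zero vector with $P$, or it may lie in a
hyperplane together with $P$. The proof in \cite{BH} starts by applying the
first obstruction to both $P$ and $Q$, and then the second one to both. Seven
further steps extract adjacency from the resulting incidence conditions. We
apply the first obstruction to $P$ and, at the same time, the second one to
$Q$. This yields
\[
  Q+Kp=Q+Kr\quad\mbox{for all } p\in P\setminus R,\ r\in R\setminus Q,
\]
where $K$ is the skew field of scalars. Once such vectors are known to exist,
summing over $p$ gives $P+Q=Q\oplus Kr$, and by symmetry the proof is finished.

Nothing beyond the extension of bases is needed for this. In
Section~\ref{se:iso} we deduce the other two theorems of \cite{BH}, which
concern isomorphisms of distant graphs. The only result quoted without proof is
the classical theorem of \textsc{W.-L.~Chow} on Grassmann graphs. As in
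\cite{BH}, it enters only at the very end, in Theorem~\ref{thm:semilinear}.

\section{Preliminaries}

\para\label{para:G}
Throughout, $V$ is a left vector space over a skew field $K$, which may be
commutative. We write $\leq$ for inclusion of subspaces and suppose that
\[
  \cG:=\{X\leq V\mid X\cong V/X\}
\]
is not empty. Thus either $\dim V=2m$ is finite and $\cG$ consists of the
subspaces of dimension $m$, or $V$ and all members of $\cG$ have infinite
dimension. We call $X,Y\in\cG$ \emph{distant}, and write $X\dis Y$, if
$V=X\oplus Y$. Note that \emph{every complement $Y$ of a member $X$ of $\cG$
belongs to $\cG$}, because $Y\cong V/X\cong X\cong V/Y$.

We call $X,Y\in\cG$ \emph{adjacent}, and write $X\sim Y$, if
\[
  \dim((X+Y)/X)=\dim((X+Y)/Y)=1
\]
or, equivalently, if $X\cap Y$ has codimension $1$ in both $X$ and $Y$.

\para
Two elementary facts on subspaces of $V$ will be used.
\begin{itemize}
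\item[(C1)] \emph{If $A\leq B$ have a common complement $X$, then $A=B$.}

Indeed, $B=A+(B\cap X)=A$.

\item[(C2)] \emph{If $H+R=V$ and $p\in H\setminus R$, then $R$ has a complement
$X$ with $p\in X\leq H$.}

Indeed, adjoin $p$ to a basis of $R$, and complete this to a basis of $V$ by
vectors of $H$. Let $X$ be spanned by $p$ and these vectors.
\end{itemize}

\para
Theorem~\ref{thm:main} has been taken up several times. \textsc{H.~Havlicek}
and \textsc{M.~Pankov} \cite[Theorem~5]{HP} prove it for subspaces of any fixed
dimension in a finite-dimensional space. Like \cite{BH}, they show that every
projective line joining a point of $P$ to a point of $Q$ meets $R$, then find
the codimension of $P\cap R$ in $P$ by intersecting two coplanar lines, and only
afterwards compare $P$ with $Q$. The argument with coplanar lines recurs in the
more general work \cite{DV}. None of these stages is needed below.

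Further related results concern graphs of finite diameter \cite{HH}, pairs of
subspaces at bounded distance \cite{Lim}, spherical buildings \cite{KV},
operators with invertible difference \cite{HS}, and closed subspaces of Hilbert
spaces \cite{PS}. We cite these five papers for their results; our comparison
of proofs refers to \cite{BH}, \cite{HP}, and \cite{DV}.

\section{The criterion for adjacency}

\para
The following statement is due to Blunck and Havlicek, and so is the idea of
testing condition (\ref{eq:cover}) on well-chosen complements. The choice of
$R$ in the first half of the proof is theirs as well, and step (i) condenses
arguments from their steps (v) and (vi). The simplification comes from step
(ii), where a vector and a hyperplane are prescribed together.

\begin{thm}\label{thm:main}
Let $P,Q\in\cG$. Then these two conditions are equivalent:
\begin{enumerate}
\item $P\sim Q$.
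\item Some $R\in\cG\setminus\{P,Q\}$ has the property that, for all $X\in\cG$,
\begin{equation}\label{eq:cover}
  X\dis R\ \Rightarrow\ X\dis P\ \mbox{ or }\ X\dis Q.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Write $P=M\oplus Kp$ and $Q=M\oplus Kq$, where
$M=P\cap Q$. The vector $p+q$ lies in neither $P$ nor $Q$, so
$R:=M\oplus K(p+q)$ differs from both. Let $X$ be a complement of $R$. The
hyperplane $X\oplus M$ does not contain $p+q$, so it misses $p$ or $q$.
Accordingly, $X$ is a complement of $P$ or of $Q$. By \ref{para:G}, this also
shows that $X\in\cG$, and hence that $R\in\cG$.

\smallskip
(b) $\Rightarrow$ (a): By \ref{para:G}, condition (\ref{eq:cover}) applies to
every complement of $R$.

(i) \emph{Neither $P$ nor $Q$ is comparable with $R$ under inclusion.}
Some complement $X$ of $R$ is not a complement of $Q$: if $Q\leq R$, any one
will do, by (C1) and $Q\neq R$; otherwise take one through a vector of
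$Q\setminus R$, by (C2) with $H=V$. Then (\ref{eq:cover}) makes $X$ a common
complement of the distinct subspaces $P$ and $R$, which are therefore
incomparable by (C1). The same holds with $P$ and $Q$ interchanged.

(ii) By (i) we may fix $r\in R\setminus Q$, and $P\setminus R$ is not empty. We
claim that
\begin{equation}\label{eq:key}
  r\in Q+Kp\quad\mbox{for every } p\in P\setminus R.
\end{equation}
If this fails for some $p$, there is a hyperplane $H$ of $V$ containing $Q+Kp$
but not $r$. Then $H+R=V$, so (C2) provides a complement $X$ of $R$ with
$p\in X\leq H$. But
\[
  0\neq p\in X\cap P\quad\mbox{and}\quad X+Q\leq H\neq V,
\]
contrary to (\ref{eq:cover}).

Since $r\notin Q$, (\ref{eq:key}) gives $Q+Kp=Q\oplus Kr$ for every
$p\in P\setminus R$. These vectors span $P$, as any $x\in P\cap R$ is a
difference $(x+p)-p$ of two of them. Hence
\[
  P+Q=Q\oplus Kr.
\]
So $\dim((P+Q)/Q)=1$ and, by symmetry, $\dim((P+Q)/P)=1$.
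\end{proof}

Membership in $\cG$ served only to specify the range of $R$ and $X$. If $P$,
$Q$, $R$, and $X$ are allowed to be arbitrary subspaces of $V$, the proof stands
as it is. In particular it gives \cite[Theorem~5]{HP} too.

\section{Consequences for isomorphisms}\label{se:iso}

\para\label{para:dist}
From here on we follow the route of \cite{BH}, starting with the standard facts
on distances in the Grassmann graph. If $X=X_0\sim X_1\sim\dots\sim X_n=Y$, then
$X_0+\dots+X_n$ is spanned by $Y$ and $n$ vectors. Hence
\begin{equation}\label{eq:lower}
  \dim(X/(X\cap Y))=\dim((X+Y)/Y)\leq n.
\end{equation}
For infinite $\dim V$ it follows that no path joins two distant subspaces, so
the Grassmann graph is disconnected.

Now let $\dim V=2m$ be finite and let $X,Y\in\cG$ be distinct. Choose a
hyperplane $M$ of $X$ containing $X\cap Y$, and a vector $y\in Y\setminus X$.
Then $M\oplus Ky$ is adjacent to $X$ and meets $Y$ in a larger subspace than $X$
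does. Induction and (\ref{eq:lower}) give $\dist(X,Y)=m-\dim(X\cap Y)$. Thus the
Grassmann graph is connected, its diameter is $m$, and for all $X,Y\in\cG$
\begin{equation}\label{eq:diameter}
  X\dis Y\ \Leftrightarrow\ \dist(X,Y)=m.
\end{equation}

Below, $V'$ is a second left vector space, over a skew field $K'$, and the
corresponding set $\cG'$ is again supposed to be non-empty.

\begin{thm}\label{thm:compare}
Let $\phi:\cG\to\cG'$ be a bijection.
\begin{enumerate}
\item If $\phi$ is an isomorphism of the distant graphs, it is one of the
Grassmann graphs as well, whatever the dimensions of $V$ and $V'$.
\item If $\dim V=2m<\infty$ and $\phi$ is an isomorphism of the Grassmann
graphs, then $\dim V'=2m$ and $\phi$ is an isomorphism of the distant graphs.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Condition (b) of Theorem~\ref{thm:main} refers to the distant graph alone,
so it is preserved by $\phi$ and by $\phi^{-1}$.

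(b) Both Grassmann graphs are connected of diameter $m$. By \ref{para:dist},
$\dim V'$ is finite and equal to $2m$. Since $\phi$ preserves distances, the
assertion follows from (\ref{eq:diameter}).
\end{proof}

\para\label{para:chow}
For finite-dimensional $V$, regard the dual $V^*$ as a right vector space over
$K$, and let $X^\perp\leq V^*$ be the annihilator of $X\leq V$. Call a bijection
$\cG\to\cG'$ \emph{standard} if it has one of the forms
\[
  X\mapsto X^f\qquad\mbox{or}\qquad X\mapsto (X^\perp)^g.
\]
Here $f:V\to V'$ is a bijection that is semilinear with respect to an
isomorphism $K\to K'$, and $g:V^*\to V'$ is a bijection that is semilinear with
respect to an antiisomorphism $K\to K'$. We use Chow's theorem (\cite{Chow};
see also \cite[p.~81]{Dieu}) in the following form: \emph{if
$\dim V=\dim V'=2m$ with $2\leq m<\infty$, then every isomorphism $\cG\to\cG'$
of the Grassmann graphs is standard.}

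\begin{thm}\label{thm:semilinear}
Let $\dim V=2m<\infty$. For a bijection $\phi:\cG\to\cG'$ to be an isomorphism
of the distant graphs it is necessary and sufficient that $\dim V'=2m$ and that
one of these cases occurs:
\begin{enumerate}
\item $m=0$;
\item $m=1$ and $\#K=\#K'$;
\item $m\geq 2$ and $\phi$ is standard.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:compare}, an isomorphism of the distant graphs is an
isomorphism of the Grassmann graphs and forces $\dim V'=2m$. So we may assume
this equality.

For $m=0$ each distant graph is a single vertex with a loop. For $m=1$ they are
complete graphs on $\#K+1$ and $\#K'+1$ vertices, so the existence of $\phi$
implies $\#K=\#K'$. In both cases every bijection is an isomorphism.

For $m\geq2$, necessity now follows from Chow's theorem. Sufficiency holds
because semilinear bijections and the map $X\mapsto X^\perp$ preserve
complementarity in both directions.
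\end{proof}

This establishes Theorems 3.2, 4.2, and 4.4 of \cite{BH} in their original
generality. The finiteness assumption in Theorem~\ref{thm:compare}~(b) cannot be
dropped; see \cite[Example~4.3]{BH}. The two questions raised at the end of
\cite{BH}, on semilinearity in infinite dimension and on bijections that
preserve complementarity in one direction only, are not addressed here.

\end{document}
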